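\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathfrak{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\Rpow}{\R_{\mathrm{an},\mathrm{Pow}}}
\newcommand{\Rexp}{\R_{\mathrm{an},\exp}}
\newcommand{\Pow}{\mathrm{Pow}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\fr}{fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

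\numberwithin{equation}{section}

\begin{document}
\title[O-minimal expansions with no new curves]{O-minimal expansions of the real field\\ with no new curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\geq 2$ we construct a continuous function $f$ of $n$ variables, not definable in $\Rexp$, with the following property: for every reduct $\RR$ of $\Rexp$ that expands the real field, the structure $(\RR,f)$ is o-minimal and defines no new set of dimension less than $n$. In particular, there is an o-minimal expansion of the real field that is not semialgebraic although all its curves, and even all its subsets of $\R^n$, are semialgebraic. Each such $\RR$ has continuum many expansions of this kind, any two of which together define the integers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many features of an o-minimal expansion of the real field\footnote{We use freely the basic theory of o-minimal structures, for which see \cite{book}. ``Definable'' allows parameters unless otherwise stated, and reducts and expansions are meant in the sense of definability. We write $\Ran$ for the real field with restricted analytic functions, $\Rpow$ for its expansion by all real power functions and $\Rexp$ for its expansion by the exponential. In these three structures every real number is named by a constant.} can be read off its one-variable functions: whether it is polynomially bounded, which powers it defines, whether it defines the exponential. To know these functions is to know the definable subsets of $\R^2$, or the Hardy field of definable germs at infinity. One may ask whether they determine the structure. The most basic instance of the question is this: \emph{if every curve definable in an o-minimal expansion of the real field is semialgebraic, must every definable set be semialgebraic?}

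The same issue arises around the conjecture of L. van den Dries and C. Miller \cite{vdDMi96} that $\Rpow$ is a maximal polynomially bounded reduct of $\Rexp$, which R. Soufflet \cite{So} and F.-V. Kuhlmann and S. Kuhlmann \cite{KK} verified for one-variable functions. For $\omega$-saturated o-minimal expansions of a group, a lemma of van den Dries \cite[Lemma 4.7]{vdD98} says that an expansion with no new subset of the plane has no new set at all. G. Jones and O. Le Gal \cite{JLG} use this lemma to prove an analogue of the conjecture for power functions.
\smallskip

Without saturation, S. Randriambololona found two obstructions. In \cite{Ra05} he shows that the restricted analytic functions of $n$ variables generate a strict reduct of $\Ran$ with the same subsets of $\R^{n+1}$. In \cite{Ra13} he cuts a restricted analytic function along a gap in the field of Puiseux series, and obtains a strict reduct with the same germs at infinity. Both examples discard part of a given structure. They do not tell whether one of the standard structures can be \emph{enlarged} without acquiring new curves, and they say nothing about the real field, which has nothing to discard.
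\smallskip

The main result, stated in {\bf Section \ref{sec:curves}}, is that this is always possible, in every arity. For each $n\geq2$ there is a single function $f:\R^n\to\R$ such that, for every reduct $\RR$ of $\Rexp$ expanding the real field, $(\RR,f)$ is a strict o-minimal expansion of $\RR$ with the same definable subsets of $\R^n$. This covers the real field, the real exponential field, $\Ran$, $\Rpow$ and $\Rexp$. In particular the question above has a negative answer, and no test of bounded arity recognizes the semialgebraic structure among o-minimal ones. Since $f$ is not definable in $\Rexp$, the result does not decide the conjecture of van den Dries and Miller.

The function $f$ is semialgebraic outside every horn-shaped neighbourhood of a formal curve $y=\kappa(x)$, whose exponents are modelled on those of the gap in \cite{Ra13}. The idea of hiding a function from all arcs appears in work of E. Bierstone, P. Milman and A. Parusi\'nski on arc-analytic functions \cite{BMP}. Sums of semialgebraic pieces of increasing smoothness were used by Le Gal and J.-P. Rolin \cite{LGR} (see also \cite{Gu}). The difficulty here is o-minimality. The constructions from quasianalytic or generic functions in \cite{RSW,Gr,LGR,LG} all add new curves, whereas our function is generic only along a curve that is not there.

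In {\bf Sections \ref{sec:one}} and {\bf \ref{sec:all}} we prove a Schanuel-type inequality for the derivatives of $f$ at non-standard points of the formal curve. Its source is the unbounded ramification of $\kappa$. In {\bf Section \ref{sec:patch}} we deduce from it a theorem of the complement. Finally, {\bf Section \ref{sec:nomax}} shows that two o-minimal structures with the same subsets of $\R^n$ may have no common o-minimal expansion.

\section{Curves versus sets}
\label{sec:curves}

In this section we define the function and state the main result. Fix $n\geq2$. Points of $\R^n$ are written $a=(x,y)$, with $x=x(a)\in\R$ and $y\in\R^{n-1}$, and $|\cdot|$ is the sup norm on points.

\begin{definition}
For a prime $q$, put $e_q=q+\frac1q$. For a set $Q$ of primes and $l\in\N$, consider the formal series
\[
S_{Q,l}(x)=\sum_{q\in Q}e_q^{\,l}\,x^{e_q}=\Big(x\frac{d}{dx}\Big)^{l}S_{Q,0}(x).
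\]
Fix a collection $\mathcal Q$ of pairwise disjoint infinite sets of primes $Q_1,\ldots,Q_{n-1}$ and $Q'_\beta$ (for $\beta\in\N^{n-1}$), and put
\[
\kappa=(S_{Q_1,0},\ldots,S_{Q_{n-1},0}),\qquad
\widehat f(x,y)=\sum_{\beta\in\N^{n-1}}S_{Q'_\beta,0}(x)\,\big(y-\kappa(x)\big)^\beta .
\]
\end{definition}

These series and their derivatives have the form $g=\sum_{e\in\Q}p_e(y)x^e$, with $p_e\in\Q[y]$ and only finitely many non-zero terms with $e$ below any given bound. We write $[g]_r$ for the sum of the terms with $e<r$. It is a semialgebraic function on $\{x>0\}$. For an integer $\nu\geq1$, let
\[
U_\nu=\big\{(x,y)\ ;\ 0<x<1/\nu,\ \ |y-[\kappa]_\nu(x)|<x^\nu\big\}.
\]
On $U_{\nu+1}$ we have $|y-[\kappa]_\nu(x)|<x^\nu(x+x^{1/\nu})$, where the last term can be omitted if $\nu=1$. Since $x+x^{1/\nu}<1$ for $\nu\geq2$ and $0<x\leq1/(\nu+1)$, we get
\begin{equation}
\label{eq:nested}
\overline{U_{\nu+1}}\subset U_\nu\cup\{0\}.
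\end{equation}

\begin{definition}
\label{defi:real}
A function $f:\R^n\to\R$ is a \emph{realization} of $\widehat f$ if
\begin{itemize}
\item for each $\nu$, the restriction of $f$ to $\R^n\setminus U_\nu$ is semialgebraic, and
\item for each $r$ there is $\nu$ such that $f$ is $\mathcal C^r$ on $U_\nu$ and $x^{-r}\big(\partial^\alpha f-[\partial^\alpha\widehat f\,]_r\big)$ is bounded on $U_\nu$ for all $\alpha\in\N^n$ of length $|\alpha|\leq r$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{prop:exist}
There is a continuous realization whose restrictions to the sets $\R^n\setminus U_\nu$ are semialgebraic over $\Q$.
\end{proposition}

Let $f$ be any realization and let $\MM$ be a $(2^{\aleph_0})^+$-saturated elementary extension of $(\Rexp,f)$. Put
\[
P=\bigcap_\nu U_\nu(\MM).
\]
This set is non-empty, and all the derivatives $\partial^\alpha f(a)$ make sense for $a\in P$. For a subfield $E$ of $\MM$, let $\OO_E$ be its convex hull, $\mm_E$ the maximal ideal of $\OO_E$, and
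\[
P_E=\{a\in P\ ;\ x(a)\in\mm_E\}.
\]
Thus $P_\R=P$. For a finite set $A\subset P$, let $j^rA$ be the tuple made of the coordinates of the points $a\in A$ and of the $\partial^\alpha f(a)$ with $|\alpha|\leq r$. Let $d_r$ be the number of these multi-indices $\alpha$. Finally, $\rk_{\exp}$ and $\rk_{\Pow}$ denote the ranks associated with definable closure in the theories of $\Rexp$ and $\Rpow$.

\begin{proposition}
\label{prop:schanuel}
Let $k\subset\MM$ be definably closed in the sense of $\Rexp$ and let $A\subset P_k$ be finite and non-empty. Then, for all $r$,
\[
\rk_{\exp}(j^rA/k)\geq |A|\,d_r+n .
\]
\end{proposition}

\begin{proposition}
\label{prop:tame}
The structure $(\Rexp,f)$ is o-minimal. Moreover, let $\RR=(\R;<,+,\cdot\,,\ldots)$ be a reduct of $\Rexp$ in which the restrictions of $f$ to the sets $\R^n\setminus U_\nu$ are $\emptyset$-definable. Then every set of dimension less than $n$ that is $\emptyset$-definable in $(\RR,f)$ is $\emptyset$-definable in $\RR$.
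\end{proposition}

These three propositions give the main result.

\begin{theorem}
\label{theo:main}
Let $n\geq2$. There is a continuous function $f:\R^n\to\R$, not definable in $\Rexp$, such that for every reduct $\RR$ of $\Rexp$ expanding the real field:
\begin{enumerate}
\item the structure $(\RR,f)$ is o-minimal;
\item every set of dimension less than $n$ definable in $(\RR,f)$ is definable in $\RR$;
\item the structures $(\RR,f)$ and $\RR$ define the same subsets of $\R^n$, and in particular have the same Hardy field.
\end{enumerate}
Apart from continuity, every realization of $\widehat f$ has these properties.
\end{theorem}

\begin{proof}
For $a\in P$, Proposition \ref{prop:schanuel} gives $\rk_{\exp}(a,f(a)/\R)\geq n+1$, so $f$ is not definable in $\Rexp$. For (1) and (2), name all real numbers in $\RR$ and apply Proposition \ref{prop:tame}. If $X\subset\R^n$ is definable in $(\RR,f)$, its boundary $B$ has dimension less than $n$. Hence $B$ and $X\cap B$ are definable in $\RR$. So is $X\setminus B$, which is a union of connected components of $\R^n\setminus B$.
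\end{proof}

The control of parameters in Proposition \ref{prop:tame} has a further consequence, to be compared with A. Wilkie's strict o-minimal expansion of $(\Q;<,+)$ \cite{Wi05}.

\begin{corollary}
Let $f$ be as in Proposition \ref{prop:exist}. Every real closed subfield of $\R$, for instance the field of real algebraic numbers, is an elementary substructure of the non-semialgebraic o-minimal structure $(\R;<,+,\cdot\,,f)$.
\end{corollary}

\begin{proof}
Name the elements of the subfield and apply Proposition \ref{prop:tame} to singletons. The subfield is definably closed, hence elementary by Definable Choice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Let $\theta_\nu:\R\to[0,1]$ be a $\mathcal C^\nu$ function, semialgebraic over $\Q$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. For a rational $0<\varepsilon_\nu\leq1/\nu$ to be chosen, put
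\[
\chi_\nu(x,y)=\theta_\nu\Big(\frac{x}{\varepsilon_\nu}\Big)\prod_{i=1}^{n-1}\theta_\nu\Big(\frac{y_i-[\kappa_i]_\nu(x)}{x^\nu}\Big)\qquad(x>0).
\]
This function vanishes outside $U_\nu$ and equals $1$ on $U_{\nu'}$ for large $\nu'$. Its derivatives of order at most $\nu$ are $O(x^{-\nu(\nu+1)})$, with a constant independent of $\varepsilon_\nu$.

Let $N_\nu=\nu(\nu+3)+1$ and $g_\nu=[\widehat f\,]_{N_{\nu+1}}-[\widehat f\,]_{N_\nu}$. The derivatives of order at most $\nu$ of $\chi_\nu g_\nu$ are $O(x^{\nu+1})$, again uniformly in $\varepsilon_\nu$. Choose $\varepsilon_\nu$ so small that they are bounded by $2^{-\nu}x^\nu$. Put $f=0$ for $x\leq0$ and
\[
f=\chi_1[\widehat f\,]_{N_1}+\sum_{\nu\geq1}\chi_\nu g_\nu\qquad\text{for }x>0 .
\]
The sum is locally finite on $\{x>0\}$ and is $O(x)$, so $f$ is continuous. Only finitely many terms are non-zero outside a given $U_\nu$. Given $\mu$, on $U_{\nu'}$ with $\nu'$ large we have $f-[\widehat f\,]_{N_\mu}=\sum_{\nu\geq\mu}\chi_\nu g_\nu$. This is a $\mathcal C^\mu$ function whose derivatives of order at most $\mu$ are bounded by $x^\mu$. Taking $\mu>r$ gives the second condition of Definition \ref{defi:real}.
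\end{proof}

\begin{remark}
\label{rem:smooth}
The structure $(\R;<,+,\cdot\,,f)$ does not have $\mathcal C^\infty$ cell decomposition, and this cannot be avoided. Indeed, suppose that an o-minimal expansion of the real field has $\mathcal C^\infty$ cell decomposition and that its functions of $N\geq1$ variables are semialgebraic. Let $g(v,s)$ be a definable $\mathcal C^\infty$ function on an open cell of $\R^N\times\R$. Each $g(v,\cdot)$ satisfies a non-trivial polynomial equation. By Baire's theorem its degree can be bounded for $v$ in some open set, and its coefficients can then be chosen definably, hence semialgebraically, in $v$. So $g$ satisfies a non-trivial polynomial equation on an open set. The equation holds on the whole cell, because definable $\mathcal C^\infty$ functions are quasianalytic in a polynomially bounded structure \cite{Mi95}. The cell being semialgebraic and $g$ continuous, $g$ is semialgebraic. By induction on $N$, the structure is semialgebraic.
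\end{remark}

\section{A single scale}
\label{sec:one}

In this section we prove a transcendence statement for the series $S_{Q,l}$. Let $C\prec F$ be models of the theory of $\Rpow$ and let $\mm$ be the maximal ideal of the convex hull of $C$ in $F$. Assume that this convex hull is $C+\mm$, that the associated valuation has rank one, and that $F$ is complete for it. We write $\|\cdot\|$ for a corresponding ultrametric absolute value. The series $S_{Q,l}(x)$ converge in $F$ for $0<x\in\mm$.

\begin{proposition}
\label{prop:one}
Let $x_1,\ldots,x_m\in\mm$ be positive and distinct, with $m\geq1$, and let $\TT\subset\mathcal Q\times\N\times\{1,\ldots,m\}$ be finite. Then
\[
\rk_{\Pow}\big(x_1,\ldots,x_m,(S_{Q,l}(x_j))_{(Q,l,j)\in\TT}\ /\ C\big)\geq|\TT|+1 .
\]
\end{proposition}

Put $t=x_1$. Each positive element of $F$ lies in $ct^\gamma(1+\mm)$ for a unique positive $c\in C$ and a unique $\gamma\in\R$. Let $c_j$ and $\gamma_j>0$ correspond to $x_j$.

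Let $K\subset F(\sqrt{-1})$ be the field of sums $\sum_{\gamma\in\R}b_\gamma t^\gamma$ with $b_\gamma\in C(\sqrt{-1})$ and finitely many non-zero terms below any bound. It is complete, and the finite sums are dense in it. It is algebraically closed, since its value group is divisible and its residue field is algebraically closed of characteristic $0$.

Choose a $\Q$-linear map $\ell:\R\to\Q$ with $\ell(\gamma_j)\neq0$ for all $j$. For a prime $q$, let $\Z_{(q)}$ be the ring of rationals with denominator prime to $q$, and identify $\Q/\Z_{(q)}$ with the group of roots of unity of $q$-power order. Composing with $\ell$ gives a character $\zeta_q$ of the additive group $\R$, and an isometric automorphism
\[
\sigma_q\Big(\sum b_\gamma t^\gamma\Big)=\sum\zeta_q(\gamma)\,b_\gamma t^\gamma
\]
of $K$. For fixed $\gamma$ we have $\zeta_q(\gamma)=1$ for large $q$. Hence $\sigma_qz\to z$ for every $z\in K^d$, and any given ball of $K^d$ is stable under $\sigma_q$ for large $q$. Moreover, for large $q$, all $j$ and all primes $q'$,
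\begin{equation}
\label{eq:char}
\zeta_q(\gamma_je_{q'})\neq1\iff q'=q .
\end{equation}

A function $h$ from a ball of $K^d$ to $K$ will be called \emph{equivariant} if it is analytic (locally given by convergent power series) and $h\circ\sigma_q=\sigma_q\circ h$ for all large $q$. Equivariant functions form a ring closed under partial derivatives, which contains the coordinates and the constants that are finite sums.

\begin{lemma}
\label{lem:twist}
Let $h_1,\ldots,h_m$ and $(b_\tau)_{\tau\in\TT}$ be equivariant functions on a ball $B\subset K^d$, with $\|h_j\|<1$. For $e\in\Q$, define $\xi_j^e=c_j^et^{\gamma_je}(1+h_j)^e$ by the binomial series. Assume that $\xi_1,\ldots,\xi_m$ take distinct values at each point of $B$. Then the functions
\[
L_\tau=S_{Q,l}(\xi_j)-b_\tau,\qquad\tau=(Q,l,j)\in\TT,
\]
have linearly independent gradients at each of their common zeros.
\end{lemma}

\begin{proof}
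Suppose that the set $Z$ of common zeros at which the gradients are dependent is non-empty. We may assume that $\TT$ is minimal with this property, and discard the indices $j$ that do not occur in $\TT$. Let $\mathcal A$ be the ring generated by the equivariant functions and all the $S_{Q,l}(\xi_j)$. It is closed under partial derivatives, since
\[
\partial\, S_{Q,l}(\xi_j)=S_{Q,l+1}(\xi_j)\,\partial h_j/(1+h_j).
\]
So $Z$ is the zero set of finitely many elements of $\mathcal A$.

We first find a point of $Z$ that is a non-singular zero of $d$ elements of $\mathcal A$, by the desingularization argument of \cite{Wi96}. Choose $z\in Z$ and $G_1,\ldots,G_s\in\mathcal A$ vanishing at $z$ with independent gradients, with $s$ as large as possible. Suppose that $s<d$ and, say, that $\Delta=\det\partial(G_1,\ldots,G_s)/\partial(w_1,\ldots,w_s)$ is non-zero at $z$. Near $z$, the $G_i$ define a manifold $Y$ with coordinates $w_{s+1},\ldots,w_d$. Let $H\in\mathcal A$ vanish at $z$ and let $i>s$. The function
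\[
\det\partial(G_1,\ldots,G_s,H)/\partial(w_1,\ldots,w_s,w_i)
\]
lies in $\mathcal A$, vanishes at $z$ by maximality, and equals $\Delta\,\partial_i(H|_Y)$ on $Y$. By induction on the order, all such $H|_Y$ vanish to infinite order at $z$, hence near $z$. So $Y\subset Z$ near $z$. At a nearby point of $Y$ whose last coordinate $b$ is a finite sum, the functions $G_1,\ldots,G_s,w_d-b$ contradict maximality. Thus $s=d$.

Let $\gamma=\min_j\gamma_j$ and $\eta_q=\|t^{\gamma e_q}\|$. By \eqref{eq:char}, for large $q$,
\begin{equation}
\label{eq:twist}
\sigma_q\big(S_{Q,l}(\xi_j)(z)\big)-S_{Q,l}(\xi_j)(\sigma_qz)=
\begin{cases}
(\zeta_q(\gamma_je_q)-1)\,e_q^{\,l}\,\xi_j^{e_q}(\sigma_qz)&\text{if }q\in Q,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
It follows that $\sigma_q(H(z))-H(\sigma_qz)=O(\eta_q)$ for each $H\in\mathcal A$. In particular $G_i(\sigma_qz)=O(\eta_q)$. As $z$ is a non-singular zero and $\sigma_qz\to z$, we obtain
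\[
\sigma_qz-z=O(\eta_q),\qquad\text{and so}\qquad\xi_j^{e_q}(\sigma_qz)=\xi_j^{e_q}(z)+O(\eta_q^2).
\]

Some non-trivial combination $L=\sum\mu_\tau L_\tau$, with $\mu_\tau\in K$, has zero gradient at $z$. By minimality of $\TT$, no $\mu_\tau$ is zero. We have $L(\sigma_qz)=O(\eta_q^2)$. On the other hand, as $\sigma_q(L_\tau(z))=0$, the quantity \eqref{eq:twist} equals $-L_\tau(\sigma_qz)$. Fix $Q$ such that $\gamma_j=\gamma$ for some $(Q,l,j)\in\TT$, and let $q\to\infty$ in $Q$. The terms with $\gamma_j>\gamma$ are $o(\eta_q)$, and $\|\zeta_q(\gamma e_q)-1\|=1$. Hence $\Phi(e_q)\to0$, where
\[
\Phi(e)=\sum_{\substack{(Q,l,j)\in\TT\\ \gamma_j=\gamma}}\mu_{(Q,l,j)}\,e^l\,c_j^e\,(1+h_j(z))^e ,
\]
the sum being over $l$ and $j$.

The elements $c_j(1+h_j(z))$ occurring here are distinct and non-zero, so $\Phi$ does not vanish identically on $\N$. Therefore the coefficient of some fixed power of $t$ in $\Phi(e)$ is not identically zero. This coefficient has the form $\sum_cp_c(e)c^e$, with finitely many distinct positive $c\in C$ and polynomials $p_c$ over $C(\sqrt{-1})$. Such a function has finitely many rational zeros: over $\R$, Rolle's theorem bounds their number in terms of the degrees, and this bound transfers to the real closed field $C$, where we apply it to the real or the imaginary part. So $\Phi(e_q)$ does not tend to $0$, a contradiction.
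\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $t,u_1,\ldots,u_d$ be a basis of the given tuple over $C$. We must show that $|\TT|\leq d$. The $u_i$ need not lie in $K$, so we will replace them by a point of $K^d$.

Let $K\langle W\rangle$ denote the Tate algebra of power series in $W=(W_1,\ldots,W_p)$ whose coefficients tend to $0$. Call such a series \emph{finitely ramified} if all the exponents of $t$ in its coefficients lie in one finitely generated subgroup of $\R$. It then defines an equivariant function on the closed unit ball. A \emph{chart} is a tuple $w\in F^p$ with $\|w_i\|\leq1$ such that
\begin{itemize}
\item $w_i=t^Nu_i$ for $i\leq d$, where $N$ is a fixed large integer, and
\item $w_i=g_i(w)/g_i'(w)$ for $i>d$, where $g_i$ and $g_i'$ are finitely ramified series in $W_1,\ldots,W_{i-1}$ and $g'_i(w)\neq0$.
\end{itemize}
Let $F'$ be the set of elements of $F$ of the form $g(w)$, with $w$ a chart and $g$ finitely ramified. Two charts can be merged, so $F'$ is a ring. It contains $C$, the powers $t^\gamma$ and the $u_i$. A quotient of elements of $F'$ can be appended to a chart if its absolute value is at most $1$. Hence $F'$ is a field.

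A tuple $b$ from $F'$ in the domain of a restricted analytic function $G$ can be written $c+t^\eta w'$, with $c$ from $C$, $\eta>0$ and $\|w'\|\leq1$. We can append $w'$ to a chart, and Taylor's formula gives
\[
G(b)=\sum_\alpha\frac{\partial^\alpha G(c)}{\alpha!}\,t^{\eta|\alpha|}\,w'^{\,\alpha}\in F'.
\]
Likewise a positive $b\in F'$ can be written $ct^\gamma(1+t^\eta w')$, and the binomial series shows that its real powers lie in $F'$. By \cite{Mi94}, the functions definable in $\Rpow$ are piecewise given by terms in the field operations, the restricted analytic functions and the powers. So $F'$ contains the definable closure of $C\cup\{t,u_1,\ldots,u_d\}$.

We can thus find one chart $w$, finitely ramified series $b_\tau$, indices $i(j)$ and a real $\eta>0$ such that
\[
x_j=c_jt^{\gamma_j}(1+t^\eta w_{i(j)})\qquad\text{and}\qquad S_{Q,l}(x_j)=b_\tau(w)\quad\text{for }\tau=(Q,l,j)\in\TT.
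\]
Put $h_j=t^\eta W_{i(j)}$ and define $\xi_j$ and $L_\tau$ as in Lemma \ref{lem:twist}. These are elements of $K\langle W\rangle$. The kernel of evaluation at $w$ is a prime ideal of $K\langle W\rangle$. It contains the $L_\tau$ and the $W_ig_i'-g_i$, but not $\prod_i g_i'\prod_{j<j'}(\xi_j-\xi_{j'})$. By the Nullstellensatz for Tate algebras \cite[\S7.1]{BGR}, this ideal has a zero $z$ in the closed unit ball of $K^p$ at which the last product is non-zero.

On a small ball around $(z_1,\ldots,z_d)$, the formulas $W_i=g_i/g_i'$ express $W_{d+1},\ldots,W_p$ as equivariant functions of $W_1,\ldots,W_d$. After this substitution, Lemma \ref{lem:twist} provides $|\TT|$ independent vectors in $K^d$.
\end{proof}

\section{All scales at once}
\label{sec:all}

In this section we prove Proposition \ref{prop:schanuel}, by passing to residue fields one scale after another. We use the following facts from \cite{vdDL}. Let $T$ be a complete o-minimal theory of real closed fields. A convex subring of a model is \emph{$T$-convex} if it is closed under all continuous $\emptyset$-definable functions from the model to itself. The convex hull of an elementary substructure is $T$-convex. For the theory of $\Rpow$, every convex subring is $T$-convex.

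\begin{fact}
\label{fact:lift}
Let $V$ be a $T$-convex subring of a model of $T$, with maximal ideal $\mm$.
\begin{enumerate}
\item If $k\subset E$ are elementary substructures and $k\subset V$, there is an elementary substructure $E_0$ with $k\subset E_0\subset E$ and $E\cap V=E_0+(E\cap\mm)$.
\item The field $V/\mm$ expands to a model of $T$ in such a way that the residue map is an elementary embedding on each elementary substructure contained in $V$.
\end{enumerate}
\end{fact}

We call $E_0$ a \emph{lift} of $E\cap V$, and write $\st:E\cap V\to E_0$ for the projection.

Let $a=(x,y)\in P$. By Definition \ref{defi:real},
\begin{equation}
\label{eq:asym}
|\partial^\alpha f(a)-[\partial^\alpha\widehat f\,]_r(a)|\leq x^{r-1}\qquad(r\geq|\alpha|),
\end{equation}
so each $\partial^\alpha f(a)$ is bounded by a power of $1/x$. Let $V$ be a convex subring of $\MM$ whose maximal ideal $\mm$ does not contain $x$. The elements of $\mm$ are smaller than all powers of $x$, so $a+\mm^n\subset P$. By the mean value theorem, each $\partial^\alpha f$ takes values in $V$ on $a+\mm^n$ and is constant there modulo $\mm$.

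Distinct points may collide in the residue field. The next lemma shows that no linear information on $f$ is lost when they do. Divided differences play a similar role in \cite{Gr}. For a subfield $E$ and a finite set $A\subset P\cap E^n$, an \emph{$E$-distribution on $A$} is a finite formal sum $\lambda=\sum c_{a,\alpha}\partial^\alpha_a$ with $a\in A$ and $c_{a,\alpha}\in E$. We put $\lambda(g)=\sum c_{a,\alpha}\partial^\alpha g(a)$.

\begin{lemma}
\label{lem:collide}
Let $V$ be a convex subring of $\MM$ whose maximal ideal $\mm$ contains no $x(a)$ with $a\in A$. Let $A_0\subset\MM^n$ consist of one point from each class modulo $\mm$ that meets $A$. Then every finite-dimensional $E$-space $\Lambda$ of $E$-distributions on $A$ has a basis $\lambda_1,\ldots,\lambda_s$ such that
\[
\lambda_i(f)\equiv\sum_{b\in A_0}\sum_\alpha c_{i,b,\alpha}\,\partial^\alpha f(b)\pmod\mm,
\]
where the finite matrix $(c_{i,b,\alpha})$ has entries in $E\cap V$ and has rank $s$ modulo $\mm$.
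\end{lemma}

\begin{proof}
By the preceding remarks we may assume that $A_0\subset A$. Let $r$ bound the orders of the elements of $\Lambda$ and put $D=(r+1)|A|$. Fix $b\in A_0$ and let $A_b$ be its class in $A$. For each $i\leq n$, list the $i$-th coordinates of the points of $A_b$ as $s_{i,1},\ldots,s_{i,D}$, each at least $r+1$ times. Newton's interpolation formula, applied in each variable, gives a polynomial
\[
H_b(X)=\sum_{\alpha\in\{0,\ldots,D-1\}^n}\frac{\partial^\alpha f(p_\alpha)}{\alpha!}\prod_{i=1}^n\prod_{j=1}^{\alpha_i}(X_i-s_{i,j})
\]
with the same derivatives of order at most $r$ as $f$ on $A_b$. Here the $p_\alpha$ are points of the box spanned by $A_b$, given by the mean value theorem for divided differences. (The existence of such points is a first-order statement, true over $\R$ for boxes inside $U_\nu$ with $\nu$ large.) This box lies in $b+\mm^n$. Hence, coefficient by coefficient,
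\[
H_b(X)\equiv\sum_{\alpha\in\{0,\ldots,D-1\}^n}\partial^\alpha f(b)\,\frac{(X-b)^\alpha}{\alpha!}\pmod\mm .
\]

Write $\lambda=\sum_b\lambda^b$, with $\lambda^b$ supported on $A_b$, and put $c_{b,\alpha}(\lambda)=\lambda^b((X-b)^\alpha/\alpha!)\in E$. The map $\lambda\mapsto(c_{b,\alpha}(\lambda))$ is injective on $\Lambda$, since the polynomials in question realize all $r$-jets on $A_b$. Take the matrix of a basis of $\Lambda$ and an $s\times s$ submatrix whose determinant has largest absolute value, and change the basis so that this submatrix becomes the identity. By Cramer's rule all entries then lie in $[-1,1]$. We conclude with $\lambda_i(f)=\sum_b\lambda_i^b(H_b)$.
\end{proof}

For the rest of this section, \emph{model} means a subset of $\MM$ that is definably closed in the sense of $\Rpow$, and $E\langle\,\cdot\,\rangle$ denotes the model generated over $E$. Let $k\subset E$ be models with $\rk_\Pow(E/k)$ finite. The power functions make the value group of the valuation ring $E\cap\OO_k$ an ordered real vector space. Let $s(E/k)$ be its dimension and put
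\[
\rho(E/k)=\rk_\Pow(E/k)-s(E/k).
\]
An ordered real vector space of dimension $s$ has a chain of $s$ non-zero convex subgroups. Lifting the corresponding convex subrings one after another shows that $\rho(E/k)\geq0$; this is a special case of Wilkie's valuation inequality. If $V\supset k$ is a convex subring and $E_0\supset k$ is a lift of $E\cap V$, both rank and $s$ are additive in the tower, so
\begin{equation}
\label{eq:add}
\rho(E/k)=\rho(E/E_0)+\rho(E_0/k).
\end{equation}

\begin{lemma}
\label{lem:pow}
Let $k\subset E$ be as above, let $A\subset P_k\cap E^n$ be finite, and let $\Lambda$ be a finite-dimensional space of $E$-distributions on $A$ with $\lambda(f)\in E+\mm_E$ for all $\lambda\in\Lambda$. Then $\rho(E/k)\geq\dim\Lambda$. If $A\neq\emptyset$, then $\rho(E/k)\geq\dim\Lambda+n-1$.
\end{lemma}

\begin{proof}
We first describe an operation on such triples $(E,A,\Lambda)$. Let $V$ be a convex subring with $k\subset V\subset\OO_E$, whose maximal ideal $\mm$ contains no $x(a)$ with $a\in A$. Let $E_0\supset k$ be a lift of $E\cap V$, and put $A_0=\st(A)\subset P_k$. With the notation of Lemma \ref{lem:collide}, the distributions $\sum\st(c_{i,b,\alpha})\partial_b^\alpha$ span an $E_0$-space $\Lambda_0$ of the same dimension as $\Lambda$. Since $\mm_E\subset\mm\subset\mm_{E_0}$, their values on $f$ lie in $E_0+\mm_{E_0}$. So $(E_0,A_0,\Lambda_0)$ again satisfies the hypotheses. We call it the \emph{reduction at $V$}.

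We argue by induction on $|A|$, the case $A=\emptyset$ being clear. Let $t$ be the least $x(a)$ with $a\in A$, and put
\[
W=\{z\in\MM\ ;\ |z|<t^{-N}\text{ for some }N\in\N\}.
\]
By \eqref{eq:add}, we may replace the triple by its reduction at $W$, and $t$ by $\st(t)$. So we assume that $\OO_E=W$.

Let $F\supset E$ be a lift of $W$ in $\MM$, with projection $\st_F$. Let $r$ bound the orders of the elements of $\Lambda$, and put $E'=E\langle\st_F(j^rA)\rangle$. The $|A|d_r$ elements $\st_F(\partial^\alpha f(a))$ satisfy $\dim\Lambda$ independent affine equations over $E$. Hence
\[
\rho(E'/k)\leq\rho(E/k)+\rk_\Pow(E'/E)\leq\rho(E/k)+|A|d_r-\dim\Lambda .
\]
It therefore suffices to treat the case where $E=E'$ and $\Lambda$ consists of all the distributions on $A$ of order at most $r$.

Now put
\[
V=\{z\in\MM\ ;\ |z|<t^{-1/N}\text{ for all }N\geq1\},
\]
with maximal ideal $\mm$. Let $E_0\supset k$ be a lift of $E\cap V$ and let $C\supset E_0$ be a lift of $F\cap V$. The valuation ring $F\cap V$ has rank one, and $F$ is complete because $\MM$ is $\aleph_1$-saturated. So $C\prec F$ is as in Section \ref{sec:one}. Note also that $s(E/E_0)=1$.

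Let $A_1=\{a\in A\ ;\ x(a)\in\mm\}$, which is non-empty, and let $A_2=A\setminus A_1$. Reducing at $V$ the distributions supported on $A_2$, we get by induction
\begin{equation}
\label{eq:shallow}
\rho(E_0/k)\geq|A_2|d_r .
\end{equation}

Let $(x_1,y_1),\ldots,(x_m,y_m)$ be the points of $A_1$. In $F$ we have $y_j=\kappa(x_j)$, so the $x_j$ are distinct. By \eqref{eq:asym}, the element $\st_F(\partial^\alpha f(x_j,y_j))$ is the sum of the convergent series $(\partial^\alpha\widehat f\,)(x_j,\kappa(x_j))$. Let $\TT$ consist of the $(Q_i,l,j)$ with $l\leq r$ and the $(Q'_\beta,l,j)$ with $l+|\beta|\leq r$, so that
\[
|\TT|=m(n-1)(r+1)+md_r .
\]
Differentiate the identity $\beta!\,S_{Q'_\beta,0}(x)=(\partial_y^\beta\widehat f\,)(x,\kappa(x))$. It shows that all the $S_{Q,l}(x_j)$ with $(Q,l,j)\in\TT$ lie in the field generated over $E$ by the $m(n-1)r$ elements $S_{Q_i,l}(x_j)$ with $1\leq l\leq r$. Proposition \ref{prop:one} then gives
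\[
\rk_\Pow(E/E_0)\geq\rk_\Pow(E/C)\geq md_r+m(n-1)+1 .
\]
So $\rho(E/E_0)\geq|A_1|d_r+n-1$. We conclude by \eqref{eq:add} and \eqref{eq:shallow}.
\end{proof}

The passage to the exponential is a valuation count in the manner of \cite{Wi96}.

\begin{proof}[Proof of Proposition \ref{prop:schanuel}]
Replace $k$ by a lift of $\OO_k$ for the theory of $\Rexp$. This does not change $P_k$ and does not increase the rank, so we may assume that $\OO_k=k+\mm_k$. Let $v$ be the valuation with ring $\OO_k$. Then $v(\exp b)=0$ if and only if $b\in\OO_k$. In that case $k\langle b\rangle=k\langle\exp b\rangle$, because the restricted exponential is definable in $\Rpow$.

Let $u$ be a basis of $j^rA$ over $k$ for $\rk_{\exp}$, of length $d$. By \cite{vdDMM}, the functions definable in $\Rexp$ are piecewise given by terms in the language of $\Ran$ with $\exp$ and $\log$. So $j^rA$ lies in the last member of a tower of models
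\[
k\langle u\rangle=E_0\subset E_1\subset\cdots\subset E_p=E,\qquad E_i=E_{i-1}\langle b_i,\exp b_i\rangle,
\]
where exactly one of $b_i$ and $\exp b_i$ lies in $E_{i-1}$. Thus $\rk_\Pow(E/k)\leq d+p$.

The $v(\exp b_i)$ are linearly independent over $\R$. Otherwise some $b=r_1b_1+\cdots+r_ib_i$ with $r_i\neq0$ lies in $\OO_k$, although exactly one of $b$ and $\exp b$ lies in $E_{i-1}$. They do not span $v(E^\times)$ either. If they did, $E$ would be closed under $\log$, and for $a\in A$ the iterated logarithms of $1/x(a)$ would have infinitely many independent values. Hence $s(E/k)\geq p+1$, and so $d\geq\rho(E/k)+1$. Apply Lemma \ref{lem:pow} to the space of all $E$-distributions on $A$ of order at most $r$.
\end{proof}

\section{Patches and complements}
\label{sec:patch}

In this section we prove Proposition \ref{prop:tame}. Let $\RR$ be as in its statement. Unless another structure is named, \emph{definable} now means $\emptyset$-definable in $\RR$, and $\dcl$ and $\rk$ refer to $\RR$.

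Choose an increasing sequence $\nu(r)$ such that $f$ is $\mathcal C^r$ on $U_{\nu(r)}$. Put $f_0=f$. For $\alpha\neq0$, let $f_\alpha$ be $\partial^\alpha f$ on $U_{\nu(|\alpha|)}$ and $0$ elsewhere. By \eqref{eq:nested}, each $f_\alpha$ is definable outside each $U_\nu$. For an $N$-tuple $u$ and $\iota=(i_1,\ldots,i_n)\in\{1,\ldots,N\}^n$, put $u_\iota=(u_{i_1},\ldots,u_{i_n})$, and let
\[
J_r(u)=\big(u,(f_\alpha(u_\iota))_{\iota,\,|\alpha|\leq r}\big).
\]

\begin{definition}
A \emph{basic set} is a set $J_r^{-1}(Z)\subset\R^N$ with $Z$ definable. A \emph{basic function} is a function $g\circ J_r$ with $g$ definable. A \emph{patch} is a non-empty set
\[
Y=\{v\in O\ ;\ G_1(v)=\cdots=G_c(v)=0\}
\]
together with a function $\varphi:O\to(0,+\infty)$, where $O$ is an open basic set and
\begin{itemize}
\item $G_1,\ldots,G_c,\varphi$ are $\mathcal C^1$ on $O$, and they and their first derivatives are restrictions of basic functions;
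\item the Jacobian matrix of $(G_1,\ldots,G_c)$ has rank $c$ on $Y$, and each of its $c\times c$ minors vanishes everywhere or nowhere on $Y$;
\item the set $\{v\in Y\ ;\ \varphi(v)\geq\varepsilon\}$ is compact for all $\varepsilon>0$.
\end{itemize}
\end{definition}

Basic sets are closed under boolean operations, products and permutations of coordinates. A patch is a basic set and a $\mathcal C^1$ manifold. Whether given coordinates have independent differentials on it does not depend on the point. In particular, coordinate projections have constant rank on a patch.

For $u\in\MM^N$, let $A(u)$ be the set of points $u_\iota$ that belong to $P$, and put
\[
\delta_r(u)=\rk\big(u,j^rA(u)\big)-|A(u)|\,d_r .
\]
This integer does not increase with $r$. Since $\rk(\,\cdot\,)\geq\rk_{\exp}(\,\cdot\,/\R)$, Proposition \ref{prop:schanuel} shows that it has an eventual value $\delta(u)\geq0$, and that
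\begin{equation}
\label{eq:delta}
A(u)\neq\emptyset\ \Longrightarrow\ \delta(u)\geq n .
\end{equation}

We first show that $\delta(u)$ is a dimension, by adapting J. Ax's use of Lie derivatives \cite{Ax}. Let $E\subset\MM$ be definably closed. A \emph{derivation} of $E$ is here a map $D:E\to E$ such that $D(g(b))=\sum_i\partial_ig(b)\,Db_i$ whenever $g$ is definable and $\mathcal C^1$ near the tuple $b$. Any map from a $\dcl$-basis of $E$ to $E$ extends to a unique derivation, and the bracket of two derivations is a derivation (see \cite{FK}). Both facts hold because definable functions are $\mathcal C^2$ near independent tuples. Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\N^n$.

\begin{lemma}
\label{lem:ax}
Let $A\subset P$ be finite and suppose that $E$ contains $j^rA$ for all $r$. Then the linear forms
\[
\omega_{a,\alpha}(D)=D(f_\alpha(a))-\sum_{i=1}^nf_{\alpha+\epsilon_i}(a)\,Da_i\qquad(a\in A,\ \alpha\in\N^n)
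\]
on the $E$-space of derivations of $E$ are linearly independent.
\end{lemma}

\begin{proof}
As derivations extend, we may assume that $E=\bigcup_r\dcl(j^rA)$. By induction on $|A|$, we may assume that $A\neq\emptyset$ and that every non-trivial relation between the forms involves every point of $A$.

The vectors $D(j^rA)$ form a space of dimension $\rk(j^rA)>|A|d_r$. The forms with $|\alpha|\leq r$ define a linear map from this space to $E^{|A|d_r}$. Its kernel $N_r$ is non-zero, and embeds in $E^{n|A|}$ by $D(j^rA)\mapsto(Da)_{a\in A}$. So its cokernel has dimension at most $n|A|$, whatever $r$ is. Hence the space of all relations is finite-dimensional.

The $N_r$ form a decreasing sequence of non-zero subspaces of $E^{n|A|}$, so they share a non-zero vector. The corresponding derivations eventually agree on each $\dcl(j^rA)$. In the limit we get a derivation $D$ killed by all the forms, with $Db\neq0$ for some $b\in A$. For any derivation $D'$, a direct computation gives
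\[
D\big(\omega_{a,\alpha}(D')\big)-\omega_{a,\alpha}([D,D'])=\sum_{i}(Da_i)\,\omega_{a,\alpha+\epsilon_i}(D').
\]
So a relation $\sum c_{a,\alpha}\omega_{a,\alpha}=0$ yields the relation
\[
\sum_{a,\alpha}(Dc_{a,\alpha})\,\omega_{a,\alpha}+\sum_{a,\alpha,i}c_{a,\alpha}(Da_i)\,\omega_{a,\alpha+\epsilon_i}=0 .
\]
This operation multiplies the top homogeneous part of the polynomial $\sum_\alpha c_{b,\alpha}X^\alpha$ by $\sum_i(Db_i)X_i\neq0$. A non-trivial relation would thus yield relations of unbounded order, contradicting finite-dimensionality.
\end{proof}

\begin{lemma}
\label{lem:patch}
Let $X$ be a basic set and $u\in X(\MM)$. There is a patch $Y\subset X$ of dimension $\delta(u)$ with $u\in Y(\MM)$.
\end{lemma}

\begin{proof}
List $A(u)$ without repetition as $u_{\iota_1},\ldots,u_{\iota_m}$. Let $\Theta_r(v)$ be the part of $J_r(v)$ made of $v$ and the $f_\alpha(v_{\iota_j})$. Every other $u_\iota$ either equals some $u_{\iota_j}$ or lies outside some $U_\nu$. So, on a definable set containing $u$, the map $J_r$ is a definable function of $\Theta_r$. For large $r$ we thus have $\delta_r(u)=\delta(u)$, and there is a definable set $Z$ containing $z=\Theta_r(u)$ with $\Theta_r^{-1}(Z)\subset X$.

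Split the coordinates of $z$ as $(z',z'')$, where $z'$ is a basis. Then $z''=g(z')$ for a definable map $g$ that is $\mathcal C^1$ near $z'$. Let $G=(G_1,\ldots,G_c)$ be the composite of $\Theta_r$ with the map $(w',w'')\mapsto w''-g(w')$. We have $c=N+md_r-\rk(z)=N-\delta(u)$.

We claim that the gradients of the $G_i$ are independent at $u$. Let $E$ be the definable closure of all the $\Theta_{r'}(u)$. If the claim fails, some non-zero $E$-linear combination $\xi$ of the differentials at $z$ of the components of $w''-g(w')$ vanishes on the image of the differential of $\Theta_r$. The annihilator of this image is spanned by the covectors that define the forms $\omega_{a,\alpha}$ with $|\alpha|\leq r$. But $\xi(Dz)=0$ for each derivation $D$ of $E$. This contradicts Lemma \ref{lem:ax}.

The $c\times c$ minors of the Jacobian matrix of $G$ are definable functions of $\Theta_{r+1}$. Since $\delta_{r+1}(u)=\delta_r(u)$, the point $\Theta_{r+1}(u)$ is generic in the manifold given by $w''=g(w')$ in the target of $\Theta_{r+1}$. It therefore has a definable open neighbourhood $\Omega$ such that, at all points of this manifold in $\Omega$, the condition given by $Z$ holds and the same minors vanish as at $\Theta_{r+1}(u)$. Shrink $\Omega$ so that, on it, $g$ is $\mathcal C^1$ and $v_{\iota_j}\in U_{\nu(r+2)}$ for all $j$.

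By \cite[4.22]{vdDMi96} (and Definable Choice, to remove parameters), the complement of $\Omega$ is the zero set of a definable $\mathcal C^1$ function $h$. Put
\[
\varphi_0(w)=\frac{h(w)^2}{(1+h(w)^2)(1+\sum_i w_i^2)} .
\]
Then $O=\Theta_{r+1}^{-1}(\Omega)$, $G$ and $\varphi=\varphi_0\circ\Theta_{r+1}$ define the required patch.
\end{proof}

By saturation, every basic set is thus a finite union of patches. Also, $\delta(u)\leq\dim Y$ whenever $Y$ is a patch and $u\in Y(\MM)$. We turn to limit points.

\begin{lemma}
\label{lem:limit}
Let $M\prec\MM$, $u\in M^N$ and $u'\in u+\mm_M^N$.
\begin{enumerate}
\item If $A(u')\cap P_M=\emptyset$ and some basic set contains $u'$ but not $u$, then $\delta(u)<\delta(u')$.
\item If $A(u')\cap P_M\neq\emptyset$ and $\RR=\Rexp$, then $\delta(u)\leq\delta(u')-n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_1=A(u')\cap P_M$ and $A_2=A(u')\setminus A_1$. By the remarks following \eqref{eq:asym}, $u_\iota\in P$ if and only if $u'_\iota\in A_2$. So $A(u)$ is a set of representatives for $A_2$ modulo $\mm_M$. Take $r$ large, put $E=\dcl(u',j^rA(u'))$ and let $E_0$ be a lift of $E\cap\OO_M$ for the theory of $\RR$.

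By Fact \ref{fact:lift}, both $M$ and $E_0$ embed elementarily in $\OO_M/\mm_M$, and the image of $E_0$ contains that of $u$. Apply Lemma \ref{lem:collide} to all the $E$-distributions on $A_2$ of order at most $r$. For large $r'$, the residues of the $|A(u)|d_{r'}$ derivatives in $j^{r'}A(u)$ then satisfy $|A_2|d_r$ independent affine equations over the image of $E_0$. Hence
\begin{equation}
\label{eq:drop}
\delta(u)\leq\rk(E_0)-|A_2|d_r=\delta(u')+|A_1|d_r-\rk(E/E_0).
\end{equation}

In case (2) we have $A_1\subset P_{E_0}$, and Proposition \ref{prop:schanuel} gives $\rk(E/E_0)\geq|A_1|d_r+n$.

In case (1) it suffices, by \eqref{eq:drop}, to show that $E\neq E_0$. The tuples made of $u'$ and the $f_\alpha(u'_\iota)$, and of $u$ and the $f_\alpha(u_\iota)$, where $u_\iota\in P$ and $|\alpha|\leq r$, have the same residue. If $E=E_0$, they have the same type in the sense of $\RR$. The remaining entries of $J_r(u')$ and $J_r(u)$ are the same definable functions of $u'$ and of $u$. So $J_r(u')$ and $J_r(u)$ have the same type, which for large $r$ contradicts the hypothesis.
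\end{proof}

Write $\fr Y=\overline Y\setminus Y$. Say that $\RR$ has the \emph{frontier property} if, for each patch $Y$, the set $\fr Y$ is contained in a finite union of patches of smaller dimension. The next proof follows A. Gabrielov's scheme \cite{Ga}, except that the finiteness of fibres has to be proved along the way.

\begin{lemma}
\label{lem:compl}
Suppose that $\RR$ has the frontier property. Then every bounded set that is $\emptyset$-definable in $(\RR,f)$ is a finite union of sets $\pi(Y)$, where $Y$ is a bounded patch and $\pi$ is a coordinate projection that is an immersion on $Y$.
\end{lemma}

\begin{proof}
Call a set \emph{existential} if it is a coordinate projection of a bounded basic set. Existential sets are closed under finite unions, finite intersections, products and projections.
\smallskip

\emph{Step 1: existential sets have the stated form.} Let $Y$ be a bounded patch on which $\pi$ is not an immersion. Some coordinate $w$ has no critical point on the fibres of $\pi|_Y$. Let $X$ be the basic set of points of $Y$ that are not critical for the restriction of $\varphi$ to their fibre.

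On a non-empty fibre, $\varphi$ attains its maximum on a compact set. Let $p$ minimize $w$ on that set. Then $p\notin X$. But $p\in\overline X$, since otherwise $\varphi$ would be constant on the fibre near $p$, and $w$ could be decreased. So $\fr X$ meets every non-empty fibre. As $X$ is a finite union of patches, $\fr X$ lies in a finite union $X'$ of patches of dimension less than $\dim Y$. Thus $\pi(Y)=\pi(Y\cap X')$, and we conclude by induction on $\dim Y$.

The dimension of an existential set will mean its Hausdorff dimension, which is the largest $\dim Y$ in such a decomposition. If the set has countable fibres over $\R^d$, then each of these patches is immersed in $\R^d$ by projection, so the dimension is at most $d$.
\smallskip

\emph{Step 2: differences.} We prove the following by induction on $d$.
\begin{itemize}
\item[(a$_d$)] If an existential set has countable fibres over $\R^d$, these fibres are finite, of bounded cardinality.
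\item[(b$_d$)] The difference of two existential subsets of $\R^d$ is existential.
\item[(c$_d$)] If $X$ and $X'$ are existential and $\dim X\leq d$, then $X\setminus X'$ is existential.
\end{itemize}

First, (a$_e$) and (b$_e$) for $e\leq d$ imply (c$_d$). By Step 1, we may assume that $X$ has countable fibres under a coordinate projection $\pi$ to some $\R^e$ with $e\leq d$. The set $X_j$ of points of $\pi(X)$ with at least $j$ preimages in $X\cap X'$ is existential, and is empty for large $j$. A point $p\in X$ lies outside $X'$ if and only if, for some $j$, the point $\pi(p)$ belongs to $X_j\setminus X_{j+1}$ and has $j$ distinct preimages in $X\cap X'$ other than $p$. This condition is existential.

Statement (b$_0$) is trivial. Statement (a$_0$) holds because a bounded patch of dimension $0$ is discrete and has empty frontier. Let $d\geq1$. By Step 1, to prove (a$_d$) and (b$_d$) it suffices to consider a bounded patch $Y$, an immersive projection $\pi:Y\to\R^d$ and a large interval $I=[-R,R]$ with $R\in\N$. We must show that $\mu(p)=|Y\cap\pi^{-1}(p)|$ is bounded and that $I^d\setminus\pi(Y)$ is existential.

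Choose an existential set $B\subset I^d$ of dimension less than $d$ that contains $\pi(\fr Y)$, and also $\pi(Y)$ if $\dim Y<d$. Then $\mu$ is finite and locally constant on $I^d\setminus B$. Sort the patches in a decomposition of $B$ according to whether they are immersed in $\R^{d-1}$. This gives
\[
B\subset B_1\cup(B_2\times I),
\]
where $B_1\subset I^d$ is existential with countable, hence finite, fibres over $\R^{d-1}$, and $B_2\subset I^{d-1}$ is existential of dimension less than $d-1$ (empty if $d=1$). Add $I^{d-1}\times\{-R,R\}$ to $B_1$, and put
\[
B_3=\big\{(v,\tfrac{s_1+s_2}2)\ ;\ (v,s_1),(v,s_2)\in B_1\big\}\supset B_1 .
\]
If $(v,s)\in I^d\setminus B_1$ and $v\notin B_2$, then $s$ lies between two consecutive points $s_1<s_2$ of the fibre of $B_1$ over $v$, and
\begin{equation}
\label{eq:mid}
\mu(v,s)=\mu\big(v,\tfrac{s_1+s_2}2\big).
\end{equation}

By (a$_{d-1}$) applied to $Y\cap\pi^{-1}(B_3)$, the function $\mu$ is bounded on $B_3$. By \eqref{eq:mid} it is bounded on a dense set. If $\dim Y=d$, it is lower semicontinuous, hence bounded. If $\dim Y<d$, it is bounded by induction, after a further projection to $\dim Y$ coordinates.

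By (c$_{d-1}$), the following sets are existential: $(B_3\cup(B_2\times I))\setminus\pi(Y)$, $I^{d-1}\setminus B_2$, and the set of triples $(v,s_1,s_2)$ such that $s_1<s_2$ are consecutive in the fibre of $B_1$ over $v$. By \eqref{eq:mid}, so is $I^d\setminus\pi(Y)$.
\smallskip

\emph{Step 3: conclusion.} Apply $\phi(s)=s/\sqrt{1+s^2}$ to each coordinate. By Step 2, the sets $X$ such that $\phi(X)$ is existential are closed under boolean operations, products and projections. They include the definable sets. They include the graph of $f$, since $f$ is definable outside the bounded set $U_1$. So they include every set $X$ that is $\emptyset$-definable in $(\RR,f)$. If $X$ is bounded, it is then itself existential.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
We first establish the frontier property. By Lemma \ref{lem:patch} and saturation, it is enough to show that $\delta(u)<\dim Y$ for each patch $Y$ and each $u\in(\fr Y)(\MM)$. Fix $M\prec\MM$ of cardinality $2^{\aleph_0}$ containing $u$.

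Suppose first that $\RR=\Rexp$. By saturation there is $u'\in Y(\MM)$ congruent to $u$ modulo $\mm_M$. In both cases of Lemma \ref{lem:limit} we get $\delta(u)<\delta(u')\leq\dim Y$. So Lemma \ref{lem:compl} applies to $\Rexp$. A bounded patch of dimension $0$ is finite. A bounded patch $Y$ of dimension $1$ immersed in $\R$ has an open image, whose boundary lies in the finite set $\pi(\fr Y)$. As all real numbers are named, and $\R$ is semialgebraically homeomorphic to a bounded interval, the structure $(\Rexp,f)$ is o-minimal.

Now let $\RR$ be arbitrary, and take a positive $\varepsilon\in\mm_M$. By curve selection in $(\Rexp,f)$, we can choose $u'$ as above and definable in that structure from $(c,\varepsilon)$, for some tuple $c\in(M\cap[-1,1])^d$. We may take $c$ independent in the sense of $(\Rexp,f)$. By Lemma \ref{lem:limit}(1), it remains to show that there is no $a\in A(u')\cap P_M$.

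Suppose there is one. In this paragraph, patches and $\delta$ refer to $\Rexp$, and definability to $(\Rexp,f)$. The tuple $(c,a)$ lies in a bounded $\emptyset$-definable set of dimension at most $d+1$. By Lemma \ref{lem:compl}, it is the projection of a point $w'$ of a bounded patch of dimension at most $d+1$, and we can take $w'$ definable from $(c,\varepsilon)$. By the Monotonicity Theorem, $w'$ is congruent modulo $\mm_M$ to a tuple $w$ from $M$. As $c$ is a subtuple of $w$, every patch containing $w$ has dimension at least $d$. Lemmas \ref{lem:patch} and \ref{lem:limit}(2) give
\[
d\leq\delta(w)\leq\delta(w')-n\leq d+1-n,
\]
which is impossible since $n\geq2$. So $\RR$ has the frontier property.

Finally, let $X$ be $\emptyset$-definable in $(\RR,f)$, with $\dim X<n$. We may assume that $X$ is bounded. By Lemma \ref{lem:compl}, it is a finite union of projections of patches $Y$ of dimension less than $n$. For $u\in Y(\MM)$ we have $\delta(u)<n$, so $A(u)=\emptyset$ by \eqref{eq:delta}. By saturation there is $\nu$ such that $Y$ is contained in the definable set $\{v\ ;\ v_\iota\notin U_\nu\text{ for all }\iota\}$. The maps $J_r$ are definable on this set. Hence each $Y$ is definable, and so is $X$.
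\end{proof}

\section{No greatest expansion}
\label{sec:nomax}

J.-P. Rolin, P. Speissegger and A. Wilkie \cite{RSW} found o-minimal structures with no common o-minimal expansion, the conflict being between their one-variable functions. In this section we show that a conflict may remain invisible up to any given arity. As in \cite[Section 3]{Ra13}, we add multiples of a flat function to a given one.

\begin{theorem}
\label{theo:nomax}
Let $n\geq2$. There is a family $(f_s)_{s\in\R}$ of continuous functions $\R^n\to\R$ such that
\begin{itemize}
\item each $f_s$ satisfies the conclusions of Theorem \ref{theo:main}, and
\item for $s\neq s'$, the structure $(\R;<,+,\cdot\,,f_s,f_{s'})$ defines $\N$.
\end{itemize}
Consequently, if $\RR$ is a reduct of $\Rexp$ expanding the real field, the class of expansions of $\RR$ with the same definable subsets of $\R^n$ has at least continuum many maximal elements.
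\end{theorem}

\begin{proof}
Let $f$ be given by Proposition \ref{prop:exist}. For each integer $j\geq2$, choose a closed Euclidean ball contained in $U_{j-1}$ whose centre $p_j$ has first coordinate $1/j$. Take the radii $r_j$ so small that the balls have disjoint projections on the $x$-axis. Put
\[
b_j(a)=\varepsilon_j\max\big(0,\ r_j^2-\|a-p_j\|_2^2\big)^{j+1},
\]
with $\varepsilon_j>0$ so small that the derivatives of order at most $j$ of $b_j$ are bounded by $x^j$ on the ball. Let $b=\sum_jb_j$. This function is continuous, and is semialgebraic outside each $U_\nu$. Given $r$, the set $U_\nu$ misses the balls of index $j<r$ when $\nu$ is large. There $b$ is $\mathcal C^r$, and its derivatives of order at most $r$ are bounded by $x^r$. So each $f_s=f+sb$ is a realization of $\widehat f$.

From $f_s$ and $f_{s'}$ we define $b$, then the projection of $\{b>0\}$ on the $x$-axis, and then the set $\{1/j\ ;\ j\geq2\}$ of the midpoints of its components. This gives $\N$.

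The class in the last statement consists of o-minimal structures and is closed under unions of chains. By Zorn's lemma, each $(\RR,f_s)$ lies below a maximal element, and no element of the class lies above two of them.
\end{proof}

\begin{remark}
The structures of Theorem \ref{theo:nomax} are polynomially bounded as soon as $\RR$ is, with the same field of exponents. In particular, $\Rpow$ has continuum many pairwise incompatible polynomially bounded o-minimal expansions with the same subsets of $\R^n$.

By Remark \ref{rem:smooth}, such examples over the real field cannot have $\mathcal C^\infty$ cell decomposition. The argument given there does not apply over $\Ran$, and we do not know whether $\Ran$ has a strict expansion with analytic cell decomposition and no new curves.
\end{remark}

\end{document}
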